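\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\bf\upshape\sffamily #1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\la}{\lambda}
\newcommand{\bw}{\bigwedge\nolimits}
\newcommand{\oo}{\otimes}
\newcommand{\pd}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
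\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{comparison*}{Comparison Theorem}
\newtheorem*{character*}{Stable Character Theorem}
\newtheorem*{periodicity*}{Periodicity Theorem}
\newtheorem*{sharpness*}{Sharpness of the Bounds}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Stable sheaf cohomology on flag varieties of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raicu and VandeBogert proved that the cohomology of a line bundle on the flag variety of $\GL_n$ stabilizes to a polynomial functor when its weight is padded with zeros. We extend their theorem to symplectic and orthogonal groups, and to weights of $\GL_n$ padded in the middle, in every characteristic. We also improve the stable range: for a weight with $r$ entries, the $j$-th cohomology group for $\GL_n$ is stable once $n>r+j$, whatever the entries are. Two new phenomena occur in the general setting. For a weight of degree $d$, the cohomology characters are specializations of a single symmetric function once the rank is also at least $d-1$, and in positive characteristic this extra condition cannot be weakened (for orthogonal groups in characteristic other than two, the dimension replaces the rank). The module structure does not stabilize, but it is periodic in the rank, with period an explicit power of the characteristic.
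\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\kk$ be an algebraically closed field of characteristic $p\geq 0$, let $G$ be one of the groups $\GL_n$, $\Sp_{2n}$, $\SO_N$ (where $n=\lfloor N/2\rfloor$), and let $Fl_G$ be its complete \defi{flag variety}. The equivariant line bundles $\OO(\gamma)$ on $Fl_G$ are indexed by weights $\gamma\in\ZZ^n$. For $p>0$ their cohomology is unknown in general, although it is constrained by Kempf vanishing and by the Strong Linkage Principle \cite{And,Jan}. Raicu and VandeBogert found that for $G=\GL_n$ the problem has additional structure when $n$ grows. For $\la\in\ZZ^r$ and $n\geq r$, they proved \cite[Corollary~3.4]{RV} that there are polynomial functors $\PP^j_\la$ with
\begin{equation}\label{eq:RV}
H^j\bigl(Fl_{\GL_n},\OO(\la_1,\dots,\la_r,0,\dots,0)\bigr)=\PP^j_\la(\kk^n)\qquad\text{if }n\geq i-\la_i\text{ for all }i.
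\end{equation}
Later work relates stable cohomology to $\Ext$ groups of polynomial functors over any ring \cite{RV2}, settling a conjecture from \cite{GRV}, and applies polynomiality to $F$-thresholds \cite{BRRS}. These papers all concern $\GL_n$. Our aim is to find the correct form of \eqref{eq:RV} for all three series of classical groups, with sharp bounds.

For $\Sp_{2n}$ and $\SO_N$ we take $\la\in\ZZ^r$ and set $\la^{[n]}=(\la_1,\dots,\la_r,0,\dots,0)$. For $\GL_n$ we allow entries at both ends: we take a pair $\la=(\la^+,\la^-)\in\ZZ^r\times\ZZ^s$ and set
\[\la^{[n]}=(\la^+_1,\dots,\la^+_r,0,\dots,0,-\la^-_s,\dots,-\la^-_1),\]
so that \eqref{eq:RV} is the case $s=0$. In the three cases $\GL_n$, $\Sp_{2n}$, $\SO_N$ we always assume $n\geq r+s$, $n\geq r$, $N>2r$ respectively. The \defi{degree} $d$ of $\la$ is the sum of its entries. For $\GL_n$ this means $d=d_++d_-$, where $d_\pm$ is the sum of the entries of $\la^\pm$. We write
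\[H^j_G(\la)=H^j\bigl(Fl_G,\OO(\la^{[n]})\bigr),\]
and we say that $G$ is \defi{$(\la,j)$-large} if the following holds for every index $i$:
\begin{equation}\label{eq:range}
\begin{array}{ll}
\GL_n:& n-s\geq i+\min(-\la^+_i,\,j+1)\quad\text{and}\quad n-r\geq i+\min(-\la^-_i,\,j+1),\\[3pt]
\Sp_{2n}:& 2n-r+1\geq i+\min(-\la_i,\,j+1),\\[3pt]
\SO_N:& N-r\geq i+\min(1-\la_i,\,j+1).
\end{array}
\end{equation}
Let $V$ be the standard representation of $G$, with $V=\kk^n\oplus(\kk^n)^\vee$ for $\GL_n$, and let $\omega$ be its invariant tensor of degree two. Our first result is proved as Theorem~\ref{thm:comparison}.

\begin{comparison*}
For each series and each $\la$ there is an explicit bounded complex $\CC_\la(V)$, functorial in $(V,\omega)$, whose terms are polynomial functors of $V$ of degree at most $d$, such that
\[H^j_G(\la)\simeq H^j\bigl(\CC_\la(V)\bigr)\qquad\text{whenever $G$ is $(\la,j)$-large.}\]
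In particular, the equality in \eqref{eq:RV} holds as soon as $n\geq i+\min(-\la_i,j+1)$ for all $i$, and thus for every $\la\in\ZZ^r$ when $n>r+j$.
\end{comparison*}

A bound depending only on $j$ was known for polynomial functors of the cotangent sheaf on projective space \cite[Theorem~4.2]{RV}. For $\Sp_{2n}$ and $\SO_N$ the theorem has two immediate consequences in the range \eqref{eq:range}. If $d<0$ then the cohomology vanishes. If $d=0$ then $\CC_\la$ is the same complex as for $\GL_n$ with $s=0$, so the cohomology is the trivial module $H^j_{st}(\la)$ of \cite{RV}. The calculations made there for $(-a,a)$, for hooks and for two-column partitions therefore apply to these groups unchanged.

In general the differential of $\CC_\la(V)$ involves $\omega$, so the Comparison Theorem does not by itself say how the cohomology varies with $n$. For characters, this is settled by our main result. We put
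\[\kappa(G)=\begin{cases}N&\text{if }G=\SO_N\text{ and }p\neq2,\\ n&\text{otherwise,}\end{cases}\]
and write $\chi[V]$ for the value of a symmetric function $\chi$ at the weights of $V$. For $\GL_n$ we use two alphabets, one for $\kk^n$ and one for its dual.

\begin{character*}
For each series, each $\la$ and each $j$, there is a symmetric function $\chi^j_\la$ of degree at most $d$ such that
\[\ch H^j_G(\la)=\chi^j_\la[V]\qquad\text{whenever $G$ is $(\la,j)$-large and }\kappa(G)\geq d-1.\]
The same function serves the even and the odd orthogonal groups. For $\Sp_{2n}$ and $\SO_N$, the component of degree $d$ of $\chi^j_\la$ is the character of the functor $\PP^j_\la$ in \eqref{eq:RV}.
\end{character*}

No condition like $\kappa(G)\geq d-1$ appears in \eqref{eq:RV} or in the Borel--Weil--Bott theorem. The following example shows that it cannot be omitted.

\begin{example}\label{ex:05}
Let $p=3$ and $\la=(0,5)$. We show at the end of Section~\ref{subsec:exterior} that $\PP^2_\la=\bw^5$, and that
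\[H^2_{\Sp_{2n}}(\la)=\bw^5V\big/\bigl(\omega\wedge\bw^3V\bigr)\qquad\text{for all }n\geq2.\]
For $n\geq4$ this has dimension $\binom{2n}{5}-\binom{2n}{3}$, an expression which is negative for $n=2,3$.
\end{example}

For $\GL_n$ with $s=0$, the functor $\PP^j_\la$ controls the entire module structure of the cohomology. In the other cases even the length can oscillate: for $\Sp_{2n}$, the module $H^0_G(1,1)$ is simple if and only if $p\nmid n$. Stability has to be replaced by periodicity. Let $\Rep_d(G)$ be the category of finite dimensional $G$-modules whose weights $\gamma$ satisfy $\sum|\gamma_i|\leq d$, and let $h=\lfloor d/2\rfloor$. For $\GL_n$ we ask instead that the positive entries of $\gamma$ sum to at most $d_+$ and the negative ones to at least $-d_-$, and we let $h=\min(d_+,d_-)$.

\begin{periodicity*}
Suppose that $p>0$, that $n\geq d$, and that $N>2d$ if $G=\SO_N$. Let $q>h$ be a power of $p$, and let $G'$ be $\GL_{n+q}$, $\Sp_{2n+2q}$ or $\SO_{N+2q}$ respectively. There is an equivalence of abelian categories $\Psi:\Rep_d(G')\lra\Rep_d(G)$ which preserves the labels of simple modules, and satisfies
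\[\Psi\bigl(H^j_{G'}(\la)\bigr)\simeq H^j_G(\la)\qquad\text{whenever $G$ is $(\la,j)$-large.}\]
\end{periodicity*}

Composition multiplicities, submodule lattices and endomorphism algebras of the cohomology groups are therefore periodic in $n$. For $\GL_n$ with $s=0$ one may take $q=1$, in agreement with \eqref{eq:RV}.

\begin{sharpness*}
\leavevmode
\begin{enumerate}
\item For every $p$, $G$, $r$, $s$ and every index $i$, the Comparison Theorem fails for some pair $(\la,j)$ which violates \eqref{eq:range} only at that index, and only by one.
\item For every $p>0$ and each series, there are weights $\la$ of arbitrarily large degree $d$ for which the character formula fails on a $(\la,j)$-large group with $\kappa(G)=d-2$. Here $r$, $s$, $j$ and the negative entries of $\la$ are bounded in terms of $p$.
\item For $\Sp_{2n}$ and every $d$, the least power of $p$ exceeding $h$ is the exact period of the composition multiplicities of $H^0_G(1^d)$.
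\end{enumerate}
\end{sharpness*}

Part (3) follows from known decomposition numbers \cite{PS,BS}. These assertions concern bounds valid for all weights. An individual weight may stabilize earlier, and we make no claim that the hypotheses on $n$ and $N$ in the Periodicity Theorem are needed for each cohomology group.

The proofs adapt several ideas from elsewhere. The complex $\CC_\la$ is built on the Koszul complex of the Littlewood variety, which was used for dominant weights by Sam and Weyman \cite{SW}, and the weight argument in Section~\ref{sec:comparison} is modelled on Teleman's quantization theorem \cite{Tel}. The number $d-1$ comes from a bound of the kind proved by Church and Ellenberg for FI-modules \cite{CE}, which we obtain directly from null designs, in the spirit of Graver and Jurkat \cite{GJ}. Adding a fixed summand in order to simplify a functor is the shift technique of Nagpal \cite{Nag} and Draisma \cite{Dra}. Periodic equivalences for Schur algebras and symmetric groups go back to Henke and Koenig \cite{HK} and to Harman \cite{Har}. Our functor in Section~\ref{sec:periodicity} is a version for classical groups of the one used by Hone, Klein, Pauwels, Sherman, Yacobi and Zhang \cite{HKP} to realize those equivalences.

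\medskip

\noindent{\bf Organization.} Section~\ref{sec:prelim} introduces spaces with a form and lists the facts we use about good filtrations. The Comparison, Stable Character and Periodicity Theorems are proved in Sections~\ref{sec:comparison}, \ref{sec:characters} and~\ref{sec:periodicity} respectively. Section~\ref{sec:sharp} constructs the examples that establish sharpness.

\section{Preliminaries}\label{sec:prelim}

We refer to the three series as the linear, symplectic and orthogonal \defi{types}. A \defi{polynomial functor} is a finite direct sum of homogeneous strict polynomial functors. We write $\mathbb{S}_\mu$, $\mathbb{W}_\mu$ and $D^a$ for Schur functors, Weyl functors and divided powers.

\subsection{Formed spaces and natural complexes}

A \defi{formed space} is a finite dimensional vector space $V$ with a possibly degenerate tensor $\omega$. We take $\omega\in\bw^2V$ in symplectic type and $\omega\in\Sym^2V$ in orthogonal type. In linear type $V=V_+\oplus V_-$ is graded and $\omega\in V_+\oo V_-$. In that type all linear maps are graded, and polynomial functors are functors of the pair $(V_+,V_-)$. We regard $\omega$ as an alternating, quadratic or bilinear form on $V^\vee$.

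A morphism $(V,\omega)\to(V',\omega')$ is a linear map taking $\omega$ to $\omega'$. We write
\[V\perp V'=(V\oplus V',\,\omega+\omega')\qquad\text{and}\qquad V^\flat=(V,0).\]
The projection $V\perp V'\to V$ is a morphism. Powers of a formed space are taken with respect to $\perp$.

The \defi{hyperbolic plane} $\Pi$ has a basis $e,f$, with $\omega$ equal to $e\oo f$, $e\wedge f$ or $ef$. In orthogonal type we also have the line $\Lambda$, with basis $e$ and $\omega=e^2$. The \defi{standard space} of $G$ is $\Pi^n$, except for $\SO_{2n+1}$, where it is $\Pi^n\perp\Lambda$. We define the \defi{atom} $A$, and a diagonalizable group $\Gamma$ of automorphisms of $A$, by
\[(A,\Gamma)=\begin{cases}(\Lambda,\{\pm1\})&\text{in orthogonal type if }p\neq2,\\ (\Pi,\mathbb{G}_m)&\text{otherwise,}\end{cases}\]
where $\mathbb{G}_m$ acts on $e,f$ with weights $1,-1$. In both cases $A^\Gamma=0$, and $A^{\kappa(G)}$ is an orthogonal summand of the standard space of $G$. Every $\omega$ is a sum of decomposable tensors, and a sum of squares when $A=\Lambda$. Hence every formed space receives a morphism from some $A^l$.

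A \defi{natural complex of degree $\leq d$} is a bounded cochain complex $\CC(V)$, functorial in the formed space $V$, with two properties. Its terms are polynomial functors of degree $\leq d$ of the underlying vector space, and on a fixed vector space its differential depends polynomially on $\omega$.

\subsection{Good filtrations and tilting modules}\label{subsec:good}

For a dominant weight $\mu$ of a reductive group, $\nabla(\mu)$, $\Delta(\mu)$ and $L(\mu)$ denote the induced, Weyl and simple modules. A \defi{good filtration} has factors $\nabla(\mu)$, a \defi{Weyl filtration} has factors $\Delta(\mu)$, and a \defi{tilting module} has both. Besides Kempf vanishing, we use the following facts from \cite[Chapter~II.4]{Jan}.
\begin{enumerate}
\item[(G1)] $\Ext^a(\Delta(\mu),\nabla(\nu))$ is $\kk$ if $a=0$ and $\mu=\nu$, and is zero otherwise.
\item[(G2)] Having a good filtration is preserved by tensor products, by restriction to Levi subgroups, and by taking cokernels of injective maps.
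\item[(G3)] If $M$ has a good filtration and $\mu$ is a maximal weight of $M$, then there is a surjection $M\to\nabla(\mu)$ whose kernel has a good filtration.
\end{enumerate}
The dominant weights allowed in $\Rep_d(G)$ form a finite saturated set. Therefore $\Rep_d(G)$ is a highest weight category, with one indecomposable tilting module for each of these weights, and its bounded derived category is equivalent to the bounded homotopy category of its tilting modules (see \cite[Chapters~II.A,~II.E]{Jan} and \cite{Rin}).

\section{Universal complexes for the cohomology of line bundles}\label{sec:comparison}

In this section we construct $\CC_\la$ and prove the Comparison Theorem. The idea is to drop the linear independence condition from the definition of a flag, and to estimate the local cohomology along the locus that this adds.

Let $E$ be a vector space with basis $v_1,\dots,v_r$. In linear type let $E=E_+\oplus E_-$, with ordered bases of sizes $r$ and $s$. For a formed space $V$ put $X=\Hom(E,V^\vee)$ and $S=\kk[X]$, and denote by $u_i\in V^\vee$ the image of $v_i$. Pulling back $\omega$ to $E$ gives a quadratic map $X\to W^\vee$, where
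\[W=E_+\oo E_-,\qquad W=\bw^2E,\qquad W=D^2E\]
in linear, symplectic and orthogonal type. Let $Y\subset X$ be its zero scheme, and let $K^\bullet$ be its Koszul complex, with $K^{-k}=\bw^kW\oo S$.

Let $B$ be the group of upper triangular automorphisms of $E$, and $U$ its unipotent radical. The diagonal torus grades $K^\bullet$, the coordinates of $u_i$ having degree $\varepsilon_i$. It also grades $\kk[U]=\kk[b_{il}:i<l]$, with $\deg b_{il}=\varepsilon_l-\varepsilon_i$. Write $\mathfrak{m}\subset\kk[U]$ for the augmentation ideal. For a $B$-module $M$, the normalized Hochschild complex $M\oo\mathfrak{m}^{\oo\bullet}$ is graded and computes $H^\bullet(U,M)$. We define
\[\CC_\la(V)=\operatorname{Tot}\bigl(K^\bullet\oo\mathfrak{m}^{\oo\bullet}\bigr)_\la.\]
Only the subspaces $\bw^kW\oo S_{d-2k}$ of $K^\bullet$ contribute. The degrees of the $b_{il}$ lie in an open half-space, so the tensor algebra on $\mathfrak{m}$ has finite dimensional graded pieces. It follows that $\CC_\la$ is a natural complex of degree $\leq d$. The part coming from $K^{-k}$ is a direct sum of tensor products of symmetric powers, of degree $d-2k$. In linear type it has bidegree $(d_+-k,d_--k)$.

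The part with $k=0$ is a subcomplex $\CC^0_\la$ that does not involve $\omega$. Its cohomology groups are homogeneous polynomial functors of degree $d$, which we denote by $\PP^j_\la$. In linear type with $s=0$ we have $\CC_\la=\CC^0_\la$, so the next theorem shows that this notation agrees with \eqref{eq:RV}.

\begin{theorem}\label{thm:comparison}
If $G$ is $(\la,j)$-large and $V$ is its standard space, then restriction gives an isomorphism of $G$-modules $H^j(\CC_\la(V))\simeq H^j_G(\la)$.
\end{theorem}

For the rest of the section $V$ is the standard space. Let $X_i\subset X$ be the open set where $u_1,\dots,u_i$ are linearly independent, and let $Z_i=X_{i-1}\setminus X_i$. In linear type this chain of open sets runs first through the basis of $E_+$ and then through that of $E_-$. We write the arguments for an index $i$ of $E_+$, with $\la_i=\la^+_i$. Those for $E_-$ are obtained by exchanging $r$ with $s$ and $+$ with $-$. Put
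\begin{equation}\label{eq:m-delta}
(m,\delta)=(n-s,\,0),\qquad(2n-r+1,\,0),\qquad(N-r,\,1)
\end{equation}
in linear, symplectic and orthogonal type. The standing assumption on $G$ gives $m\geq r+\delta$, and \eqref{eq:range} reads $m\geq i+\min(\delta-\la_i,j+1)$.

Let $X^\circ$ be the last open set of the chain, and $Y^\circ=Y\cap X^\circ$. At a point of $Y^\circ$ the span of the $u_i$ meets the radical of the bilinear form attached to $\omega$ trivially. This is also true for $\SO_{2n+1}$ with $p=2$, because $\omega$ is non-zero on the one-dimensional radical. Hence $X\to W^\vee$ is smooth along $Y^\circ$. The scheme $Y^\circ$ is a $B$-torsor over a variety $G/P$ of isotropic partial flags. The $U$-invariant functions of degree $\la$ are the sections of a line bundle on $G/P$, whose pullback to $Fl_G$ is $\OO(\la^{[n]})$ and has the same cohomology.

\begin{lemma}\label{lem:ci}
The scheme $Y$ is a complete intersection of codimension $\dim W$ in $X$, and $Y\cap Z_i$ has codimension at least $m-i+1$ in $Y$.
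\end{lemma}

\begin{proof}
We use induction on $\dim E$. Let $y=\dim X-\dim W$, so that $\dim Y^\circ=y$. Omitting $v_i$ from the basis lowers $\dim X-\dim W$ by $m$, so by induction the scheme $Y'$ defined without $v_i$ has dimension $y-m$. On $Z_i$ the vector $u_i$ lies in the span of $u_1,\dots,u_{i-1}$. The map $Y\cap Z_i\to Y'$ that forgets $u_i$ thus has fibers of dimension at most $i-1$. We get $\dim(Y\cap Z_i)\leq y-(m-i+1)<y$, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
For a $B$-equivariant quasi-coherent sheaf $\mc{F}$ on a $B$-scheme $X'$ and a closed invariant subset $Z$, let $\HH^\bullet_Z(X',\mc{F})$ be the degree $\la$ part of the $U$-equivariant cohomology with supports in $Z$. It is the abutment of a spectral sequence with terms $H^a(U,H^b_Z(X',\mc{F}))_\la$. By Lemma~\ref{lem:ci} the complex $K^\bullet$ resolves $\kk[Y]$, so
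\[\HH^j(X,\OO_Y)=H^j(\CC_\la(V)),\qquad\text{while}\qquad\HH^j(X^\circ,\OO_Y)=H^j_G(\la).\]
By the long exact sequences for cohomology with supports, it is enough to prove for each $i$ that
\begin{equation}\label{eq:supports}
\HH^a_{Z_i}(X_{i-1},\OO_Y)=0\qquad\text{for }a\leq j+1.
\end{equation}

{\bf Case 1:} $m\geq i+j+1$. By Lemma~\ref{lem:ci}, $Y$ is Cohen--Macaulay and $Y\cap Z_i$ has codimension at least $j+2$. Hence $H^b_{Z_i}(X_{i-1},\OO_Y)=0$ for $b\leq j+1$, which gives \eqref{eq:supports}.

{\bf Case 2:} $m\geq i+\delta-\la_i$. We prove the vanishing for all $a$. Using $K^\bullet$, we may replace $\OO_Y$ by $\bw^kW\oo\OO$. Let $v=\dim V$, or $v=\dim V_+$ in linear type. The subvariety $Z=Z_i$ of $X_{i-1}$ is smooth of codimension $c=v-i+1$. Let $\mc{N}$ be its normal bundle. The only non-zero local cohomology sheaf of $\OO$ along $Z$ is $\mc{H}^c_Z(\OO)$. It is the union of the subsheaves killed by the powers of the ideal of $Z$, and the successive quotients are $\det\mc{N}\oo D^l\mc{N}$ for $l\geq0$. We are thus reduced to showing that
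\[\HH^\bullet(Z,\mc{F})=0\qquad\text{for }\mc{F}=\bw^kW\oo\det\mc{N}\oo D^l\mc{N}.\]

Let $Z'\subset Z$ be the locus $u_i=0$, and let $U'\subset U$ be the stabilizer of $v_i$. At a point of $Z$, the vector $u_i$ is a unique linear combination of its predecessors, so $Z=U\times^{U'}Z'$. Hence $\HH^\bullet(Z,\mc{F})$ is the abutment of a spectral sequence whose terms are subquotients of the spaces
\[\bigl(H^b(Z',\mc{F}|_{Z'})\oo\kk[U']^{\oo a}\bigr)_\la.\]
Consider the $i$-th coordinate of the grading. The corresponding one-parameter subgroup fixes $Z'$ pointwise and has weight $-1$ on $\mc{N}|_{Z'}$. Its weights on $\kk[U']$ are non-positive, since $b_{1i},\dots,b_{i-1,i}$ vanish on $U'$. Its weights on $\bw^kW$ are at most $s$, $r-1$, $r+1$ in the three types, that is, at most $v-m+\delta$. Every weight that occurs is therefore at most
\[(v-m+\delta)-c=i-1-m+\delta<\la_i.\]
The components of degree $\la$ are zero, which proves \eqref{eq:supports}.
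\end{proof}

\section{Stabilization of characters}\label{sec:characters}

This section proves a general statement about natural complexes. Together with Theorem~\ref{thm:comparison}, it implies the Stable Character Theorem. A natural complex of degree $\leq0$ is constant, so we assume that $d\geq1$. We fix a natural complex $\CC$ of degree $\leq d$, and call a formed space \defi{ample} if it has $A^{d-1}$ as an orthogonal summand.

\begin{theorem}\label{thm:character}
For each $j$ there is a symmetric function $\chi$ of degree $\leq d$, with integer coefficients, such that $\ch H^j(\CC(V))=\chi[V]$ for every ample formed space $V$ and every torus of automorphisms of $V$. If $\CC=\CC_\la$, then the component of degree $d$ of $\chi$ is the character of $\PP^j_\la$.
\end{theorem}

The proof has three steps. We construct certain signed combinations of injections. We use them to lift cocycles from $V$ to $V\perp V'$. Lifting then shows that the character does not depend on the form on $V'$, so that this form can be set to zero.

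\subsection{Signed combinations of injections}

For finite sets $I$ and $M$, let $\Inj(I,M)$ be the vector space with basis the injections $I\to M$. For $i\in I$, let $\res_i$ denote restriction to $I\setminus\{i\}$. An element is \defi{null} if it is killed by every $\res_i$. It \defi{uses} $v\in M$ if $v$ lies in the image of an injection in its support. If $y\in\Inj(I\setminus\{i\},M)$ does not use $v$, we write $y[i\mapsto v]$ for the element obtained by extending each injection by $i\mapsto v$.

\begin{lemma}\label{lem:null}
Every null element $y\in\Inj(I,M)$ is a sum of null elements, each of which uses at most $2|I|$ elements of $M$.
\end{lemma}

\begin{proof}
We use induction on $|M|$, for all $I$ at once, and may assume that $|M|>2|I|$. Fix $v\in M$. For $i\in I$, the terms of $y$ that send $i$ to $v$ add up to $y_i[i\mapsto v]$ for a null element $y_i\in\Inj(I\setminus\{i\},M\setminus\{v\})$. By induction, $y_i$ is a sum of null elements $y'$ using at most $2|I|-2$ elements. For each $y'$ choose $v'\neq v$ that it does not use. Then $y'[i\mapsto v]-y'[i\mapsto v']$ is null and uses at most $2|I|$ elements. Subtracting all these differences from $y$ leaves a null element that does not use $v$, to which the induction hypothesis applies.
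\end{proof}

\begin{lemma}\label{lem:design}
Let $M\subset M'$ be finite sets with $|M|\geq2k-1$. There are elements $\sigma_I\in\Inj(I,M)$, for $I\subset M'$ with $|I|\leq k$, such that $\res_i\sigma_I=\sigma_{I\setminus\{i\}}$ for all $i\in I$, and $\sigma_I$ is the inclusion when $I\subset M$.
\end{lemma}

\begin{proof}
We define $\sigma_I$ by induction on $|I|$. Suppose that $I\not\subset M$, and number its elements $1,\dots,t$. Starting with $z=0$, we correct the restrictions of $z\in\Inj(I,M)$ one at a time. Suppose that $\res_lz=\sigma_{I\setminus\{l\}}$ for $l<i$, and put $y=\sigma_{I\setminus\{i\}}-\res_iz$. For $l<i$ we have
\[\res_ly=\sigma_{I\setminus\{i,l\}}-\res_i\sigma_{I\setminus\{l\}}=0.\]
Group the terms of $y$ according to their values at $i+1,\dots,t$, and apply Lemma~\ref{lem:null} to each group. This writes $y$ as a sum of elements $y'$ that are killed by $\res_l$ for $l<i$, and that use at most
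\[2(i-1)+(t-i)\leq2k-2<|M|\]
elements. For each $y'$ choose an unused $v\in M$, and add $y'[i\mapsto v]$ to $z$. This corrects $\res_iz$ and leaves $\res_lz$ unchanged for $l<i$. After $t$ steps we set $\sigma_I=z$.
\end{proof}

\subsection{Lifting cocycles}

\begin{proposition}\label{prop:lift}
If $V$ is ample and $V'$ is any formed space, then $\CC(V\perp V')\to\CC(V)$ is surjective on cocycles.
\end{proposition}

\begin{proof}
Since $V'$ receives a morphism from some $A^l$, we may assume that $V'=A^l$. Adding one atom at a time, we may assume that $V'=A$.

Let $x\in\CC(V)$ be a cocycle. The group $\Gamma^{d-1}$ acts on the summand $A^{d-1}$ of $V$, and we may take $x$ to be a weight vector. Suppose that its weight is non-trivial on $a$ of the factors, and let $M$ index the other $d-1-a$ factors. Write $V=V_0\perp A^M$. For a finite set $J$, let $\mc{D}(J)$ be the subcomplex of $\CC(V_0\perp A^J)$ on which $\Gamma^a$ acts by the weight of $x$ and $\Gamma^J$ acts trivially. An injection $\sigma:I\to J$ gives a coordinate projection $A^J\to A^I$, and hence a map of complexes $\sigma^*:\mc{D}(J)\to\mc{D}(I)$. We extend this notation linearly to $\Inj(I,J)$.

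Decompose the terms of $\mc{D}(J)$ according to their polynomial degree in each atom. A non-zero component has degree at least $1$ in each of the $a$ distinguished atoms. It cannot have degree $1$ in an atom indexed by $J$, because $A^\Gamma=0$. It therefore has positive degree in at most $k=\lfloor(d-a)/2\rfloor$ of the atoms indexed by $J$. The projection to $\mc{D}(I)$, for $I\subset J$, keeps exactly the components that involve no atom of $J\setminus I$. It follows that an element of $\mc{D}(J)$ is the same as a family of elements of $\mc{D}(I)$, for $I\subset J$ with $|I|\leq k$, compatible with the projections. It is a cocycle if and only if all members of the family are cocycles.

We have $|M|=d-1-a\geq2k-1$. Apply Lemma~\ref{lem:design} to a set $M'$ with one more element than $M$. The cocycles $\sigma_I^*x$ form a compatible family, so they define a cocycle in $\mc{D}(M')\subset\CC(V\perp A)$. It projects to $x$, because $\sigma_I$ is the inclusion for $I\subset M$.
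\end{proof}

\begin{proposition}\label{prop:degenerate}
Let $V$ be ample, let $V'$ be any formed space, and let a torus act on both by automorphisms. Then $H^j(\CC(V\perp V'))$ and $H^j(\CC(V\perp(V')^\flat))$ have the same character.
\end{proposition}

\begin{proof}
The two complexes have the same terms, which are graded by the degree in $V'$. Call their differentials $\pd$ and $\pd^\flat$. By naturality, scaling $V'$ by $t$ commutes with $\pd^\flat$, and conjugates $\pd$ into the differential for the form $\omega+t^2\omega'$. The latter is polynomial in $t$ and equals $\pd^\flat$ at $t=0$. Hence $\pd^\flat$ preserves the grading and $\pd-\pd^\flat$ strictly raises it. In particular, the lowest component of a $\pd$-cocycle is a $\pd^\flat$-cocycle.

Conversely, let $x$ be a $\pd^\flat$-cocycle of degree $l$ in $V'$. By Proposition~\ref{prop:lift}, it lifts to a cocycle $\tilde{x}$ of $\CC(V\perp(V')^\flat\perp V')$. The differential of this complex preserves the degree in $(V')^\flat$, so we may take $\tilde{x}$ of degree $l$ in $(V')^\flat$. Then $\tilde{x}$ is the sum of $x$ and of terms that also have positive degree in the last summand. Addition $(V')^\flat\perp V'\to V'$ is a morphism of formed spaces, and it sends $\tilde{x}$ to a $\pd$-cocycle with lowest component $x$.

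Thus $\ker\pd^\flat$ is the associated graded space of $\ker\pd$. The cocycles of the two complexes have the same character in each cohomological degree, and so do the coboundaries and the cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
The assignment $V'\mapsto H^j\bigl(\CC(A^{d-1}\perp(V')^\flat)\bigr)$ is a polynomial functor of degree $\leq d$ of the vector space $V'$. Let $\psi$ be its character. Now let $V$ be ample, with an action of a torus, and let the torus act trivially on any further atoms. For $l\geq0$ put
\[\varphi(l)=\ch H^j\bigl(\CC(V\perp(A^l)^\flat)\bigr).\]
Each weight space here is the value at $A^l$ of a polynomial functor, so $\varphi(l)$ is given by one polynomial in $l$ for all $l\geq0$. If $l\geq d-1$, we can apply Proposition~\ref{prop:degenerate} to $V\perp A^l$ in two ways, taking either $V$ or $A^{d-1}\subset A^l$ as the ample summand. We get
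\[\varphi(l)=\ch H^j\bigl(\CC(V\perp A^l)\bigr)=\psi[V+(l-d+1)A].\]
The right side is polynomial in $l$, and it is defined for all integers $l$ by plethystic substitution. Setting $l=0$ gives the desired formula, with $\chi[V]=\psi[V-(d-1)A]$.

The components of degree $d$ of $\chi$ and $\psi$ agree. For $\CC=\CC_\la$, the part of $\CC(A^{d-1}\perp(V')^\flat)$ of degree $d$ in $V'$ is $\CC^0_\la(V')$, which gives the last assertion.
\end{proof}

\section{Periodicity of the module structure}\label{sec:periodicity}

Here we prove the Periodicity Theorem, and we keep its notation and hypotheses. We may assume that $d\geq0$, and that $d_\pm\geq0$ in linear type, since otherwise $\CC_\la$ and both categories are zero. Let $V$ be the standard space of $G$, so that $V'=V\perp\Pi^q$ is that of $G'$. The dominant weights of both $\Rep_d(G)$ and $\Rep_d(G')$ are labelled by the partitions $\mu$ of size at most $d$, or in linear type by the pairs of partitions of sizes at most $d_+$ and $d_-$. We use primes for the modules attached to $G'$. If $G$ is $(\la,j)$-large then so is $G'$, so by Theorem~\ref{thm:comparison} it suffices to prove the following.

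\begin{theorem}\label{thm:periodicity}
There is an equivalence $\Psi:\Rep_d(G')\to\Rep_d(G)$ that takes $\nabla'(\mu)$, $\Delta'(\mu)$, $L'(\mu)$ to $\nabla(\mu)$, $\Delta(\mu)$, $L(\mu)$, and takes $H^j(\CC_\la(V'))$ to $H^j(\CC_\la(V))$ for all $j$.
\end{theorem}

The group $\GL_q$ acts on $\Pi^q$, and $G\times\GL_q$ is a Levi subgroup of $G'$. For a $G'$-module $M$, let $M^0$ be the subspace fixed by the diagonal torus of $\GL_q$. Write $q=p^a$, and let $\Sigma\simeq(\ZZ/p)^a$ be a simply transitive group of permutation matrices in $\GL_q$, with generators $g_1,\dots,g_a$. As in \cite{HKP}, we choose $c_1,\dots,c_a\in\kk$ linearly independent over $\mathbb{F}_p$ and put $z=\sum c_i(g_i-1)$. Then $M^0$ is a module over $R=\kk[z]/(z^p)$, with a commuting action of $G$. We define an additive functor from $G'$-modules to $G$-modules by
\[\Phi(M)=\im\bigl(\ker(z|_{M^0})\lra\coker(z|_{M^0})\bigr).\]
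A free $R$-summand of $M^0$ contributes nothing to $\Phi(M)$.

\begin{lemma}\label{lem:free}
If $F$ is a polynomial functor of degree $\leq d$, of bidegree at most $(d_+,d_-)$ in linear type, then the projection $F(V')^0\to F(V)$ is a split surjection of $R$-modules with free kernel. In particular, $\Phi(\CC_\la(V'))\simeq\CC_\la(V)$ as complexes of $G$-modules.
\end{lemma}

\begin{proof}
Let $e_i,f_i$ be the basis of the $i$-th copy of $\Pi$. The space $F(V')^0$ is the direct sum over $\alpha\in\ZZ^q_{\geq0}$ of its components of degree $\alpha_i$ in both $e_i$ and $f_i$. The component with $\alpha=0$ is $F(V)$, and $z$ kills it. For the others we have $0<\sum\alpha_i\leq h<q$, so $\alpha$ is not fixed by $\Sigma$. The kernel is thus a sum of modules induced from proper subgroups of $\Sigma$, and hence from subgroups $\Sigma'$ of index $p$. By the choice of the $c_i$, the image of $z$ generates the maximal ideal of $\kk[\Sigma/\Sigma']$. So $1,z,\dots,z^{p-1}$ is a basis of $\kk[\Sigma]$ over $\kk[\Sigma']$, and the induced modules are free over $R$. The last assertion follows because $V'\to V$ is a morphism of formed spaces.
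\end{proof}

\begin{lemma}\label{lem:exact}
We have $\Phi(\nabla'(\mu))\simeq\nabla(\mu)$ and $\Phi(\Delta'(\mu))\simeq\Delta(\mu)$. The functor $\Phi$ preserves short exact sequences in $\Rep_d(G')$ whose terms all have good filtrations, and those whose terms all have Weyl filtrations.
\end{lemma}

\begin{proof}
Call a subspace $M_1\subset M^{\GL_q}$ a \defi{core} of $M$ if $M^0/M_1$ is free over $R$. In that case $M^0$ is the direct sum of $M_1$ and a free module, so $M_1\to\Phi(M)$ is an isomorphism.

We first treat $M=\nabla'(\mu)$. Form $\CC_\mu$ from the non-zero parts of $\mu$. Our hypotheses on $n$ and $N$ ensure that $G$ and $G'$ are $(\mu,j)$-large for all $j$. By Theorem~\ref{thm:comparison} and Kempf vanishing, the complexes $\CC_\mu(V')$ and $\CC_\mu(V)$ have cohomology only in degree $0$, and the projection induces a map
\[\pi:\nabla'(\mu)\lra\nabla(\mu).\]
It is equivariant for $G\times\GL_q$, with $\GL_q$ acting trivially on the target. It is non-zero, because it restricts the sections of a globally generated line bundle to a subvariety.

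The weight $(\mu^{[n]},0^q)$ is dominant for $G\times\GL_q$, and it is conjugate under the Weyl group of $G'$ to the highest weight of $\nabla'(\mu)$. It thus has multiplicity one. It is also a maximal weight for $G\times\GL_q$, since any larger weight would have greater Euclidean length. By Frobenius reciprocity, $\pi$ is a scalar multiple of the surjection provided by (G2) and (G3). Hence $\pi$ is onto and its kernel has a good filtration. By (G1) we get $H^1(\GL_q,\ker\pi)=0$, so some subspace $M_1\subset M^{\GL_q}$ maps isomorphically onto $\nabla(\mu)$.

By Lemma~\ref{lem:free}, the kernel of $\CC_\mu(V')^0\to\CC_\mu(V)$ is a bounded complex of free $R$-modules. Since $\pi$ is onto, its only cohomology is $(\ker\pi)^0$. Free $R$-modules are both projective and injective, so this cohomology is a summand of a free module, and is free. Thus $M_1$ is a core, and $\pi$ induces $\Phi(\nabla'(\mu))\simeq\nabla(\mu)$.

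Now let $0\to M\to M'\to M''\to0$ be an exact sequence of modules with good filtrations, and suppose that $M$ and $M''$ have cores $M_1$ and $M''_1$. Since $H^1(\GL_q,M)=0$, we can lift $M''_1$ to the $\GL_q$-invariants of $M'$. Let $M'_1$ be the sum of this lift and $M_1$. Then $(M')^0/M'_1$ is an extension of free modules, so $M'_1$ is a core. Applying $\Phi$ to the sequence gives the exact sequence $0\to M_1\to M'_1\to M''_1\to0$. By induction, every module in $\Rep_d(G')$ with a good filtration has a core, and exactness follows.

Finally, we have $\Phi(M^\vee)=\overline{\Phi}(M)^\vee$, where $\overline{\Phi}$ is defined using the generators $g_i^{-1}$. The assertions on Weyl filtrations follow by applying the above to $\overline{\Phi}$, with $d_+$ and $d_-$ exchanged in linear type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodicity}]
A non-zero map $\Delta'(\mu)\to\nabla'(\mu)$ is an isomorphism on the one-dimensional weight spaces for $(\mu^{[n]},0^q)$, which are killed by $z$. It therefore remains non-zero after applying $\Phi$. By (G1), Lemma~\ref{lem:exact} and the five lemma, the map
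\[\Hom_{G'}(M,M')\lra\Hom_G(\Phi M,\Phi M')\]
is then bijective for $M,M'$ in $\Rep_d(G')$, provided that $M$ has a Weyl filtration and $M'$ a good filtration. So $\Phi$ restricts to a fully faithful functor between the categories of tilting modules. Both have the same finite number of indecomposable objects, so this functor is an equivalence. By Section~\ref{subsec:good}, it induces an equivalence $\Psi$ of bounded derived categories.

We claim that $\Psi(C)\simeq\Phi(C)$ for every bounded complex $C$ of modules with good filtrations. Choose a bounded complex $T$ of tilting modules isomorphic to $C$ in the derived category. By (G1), the isomorphism is realized by a map of complexes $T\to C$. Its cone is a bounded acyclic complex, whose terms and cocycles have good filtrations by (G2). By Lemma~\ref{lem:exact} it stays acyclic under $\Phi$, which proves the claim. The dual argument applies to Weyl filtrations. In particular, $\Psi$ takes $\nabla'(\mu)$ to $\nabla(\mu)$ and $\Delta'(\mu)$ to $\Delta(\mu)$.

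A bounded complex $C$ has cohomology only in degree $0$ if and only if
\[\Hom(\Delta(\mu),C[i])=\Hom(C,\nabla(\mu)[i])=0\qquad\text{for all $\mu$ and all }i<0.\]
Indeed, every non-zero module receives a non-zero map from some $\Delta(\mu)$ and admits one to some $\nabla(\mu)$, and we can apply this to the lowest and the highest cohomology of $C$. Hence $\Psi$ restricts to an equivalence of abelian categories and commutes with taking cohomology. It takes $L'(\mu)$ to $L(\mu)$, as these are the socles of $\nabla'(\mu)$ and $\nabla(\mu)$.

It remains to treat $\CC_\la(V')$. The symmetric powers in its terms are induced modules in linear and symplectic type. In orthogonal type they have good filtrations, because of the exact sequences
\[0\lra\Sym^{l-2}V'\overset{\omega}{\lra}\Sym^lV'\lra\nabla'(l)\lra0.\]
By (G2), all terms of $\CC_\la(V')$ have good filtrations. The claim and Lemma~\ref{lem:free} now give $\Psi(\CC_\la(V'))\simeq\CC_\la(V)$, and we conclude by taking cohomology.
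\end{proof}

\section{Sharpness of the bounds}\label{sec:sharp}

We now verify the three sharpness assertions from the Introduction. Most of the work goes into the second, which requires line bundles with a cohomology group equal to a large exterior power.

\subsection{The range of the Comparison Theorem}

Recall $m$ and $\delta$ from \eqref{eq:m-delta}. Fix an index $i\leq r$, the indices of $\la^-$ being symmetric. Put $j=m-i$ and $\la_i=i-m-1+\delta$, and let all other entries of $\la$ equal $1$. At the index $i$ both terms of the minimum in \eqref{eq:range} equal $m-i+1$, so the inequality fails by one. It holds at all other indices.

\begin{proposition}
For this pair $(\la,j)$, the module $H^j_G(\la)$ has a weight that does not occur in $\CC_\la(V)$.
\end{proposition}

\begin{proof}
By the universal coefficient theorem, applied to weight spaces over $\ZZ$, it suffices to find such a weight when $p=0$. We use the Borel--Weil--Bott theorem, writing $\rho$ for the half sum of the positive roots.

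In linear type, $\la^{[n]}+\rho$ becomes strictly dominant when its $i$-th entry is moved to position $m$. This takes $j$ simple reflections. The resulting highest weight has $-1$ in its last $s+1$ positions, whereas $d_-=s$.

In the other types, the $i$-th entry of $\la^{[n]}+\rho$ is $-\rho_r$, and the weight is regular. The positive roots on which it is negative are $\varepsilon_i-\varepsilon_l$ for $l>i$, $\varepsilon_i+\varepsilon_l$ for $l>r$, and the root proportional to $\varepsilon_i$ if there is one. Their number is $m-i=j$. The resulting highest weight is $(1^{i-1})$, and $(i-1)-d=m+1-\delta-r>0$.
\end{proof}

\subsection{Exterior powers as cohomology groups}\label{subsec:exterior}

Let $p>0$ and $c\geq1$. We set
\[\begin{array}{llll}
r=p-1,&\mu=(c+2,c^{r-2},c-1),&F=\Sym^2\simeq D^2&\text{if $p$ is odd,}\\[2pt]
r=3,&\mu=(c+1,c+1,c-1),&F=\bw^2&\text{if }p=2.
\end{array}\]
Let $t=\binom{r}{2}+1$, and define $\theta\in\ZZ^r$ by $\theta_i-i=\mu_{r+1-i}-(r+1-i)$. Then $i-\theta_i\leq r$ for all $i$ and $c$.

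\begin{proposition}\label{prop:exterior}
We have $\PP^t_\theta=\bw^{cr+1}$, and $\PP^j_\theta=0$ for $j>t$. If $p$ is odd and $c\equiv1\pmod p$, then for the weight $(\theta,1)\in\ZZ^{r+1}$ we have $\PP^t_{(\theta,1)}=\mathbb{S}_{(2,1^{cr})}$.
\end{proposition}

\begin{proof}
Let $V$ be a vector space of large dimension, and let $\mathbb{G}$ be the Grassmannian of its rank $r$ quotients, with tautological quotient $\QQ$. Serre duality and Kempf vanishing on the fibers of the flag bundle of $\QQ$ give $\PP^j_\theta(V)=H^{j-t+1}(\mathbb{G},\mathbb{W}_\mu\QQ)$. There is an exact sequence
\begin{equation}\label{eq:Weyl-ses}
0\lra\mathbb{W}_\mu\QQ\lra F(\QQ)\oo\bw^{r-1}\QQ\oo(\det\QQ)^{c-1}\overset{\phi}{\lra}\QQ\oo(\det\QQ)^c\lra0,
\end{equation}
where $\phi$ is induced by $xy\oo\eta\mapsto x\oo(y\wedge\eta)+y\oo(x\wedge\eta)$. For odd $p$ it comes from the Koszul complex $D^\bullet\QQ\oo\bw^\bullet\QQ$, whose cycles are the hook Weyl functors. For $p=2$ it is a twist of the sequence $0\to D^2\QQ^\vee\to\QQ^\vee\oo\QQ^\vee\to\bw^2\QQ^\vee\to0$.

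The last two terms of \eqref{eq:Weyl-ses} have the form $F'(\QQ)$, where $F'$ has a filtration by Schur functors. By Kempf vanishing they have no higher cohomology, and the maps $F'(V)\to H^0(\mathbb{G},F'(\QQ))$ are onto. Hence $\PP^j_\theta=0$ for $j>t$, and $\PP^t_\theta(V)$ is the cokernel of $H^0(\phi)$.

The target of $H^0(\phi)$ is $\mathbb{S}_{(c+1,c^{r-1})}V$. It is spanned by the products of a vector $x_0$ with $c$ commuting brackets $[x_1\wedge\dots\wedge x_r]\in H^0(\mathbb{G},\det\QQ)$. The relations imposed by $\phi$ say exactly that such a product changes sign when $x_0$ is exchanged with a vector in a bracket. These transpositions generate the symmetric group, and the brackets are alternating. So the cokernel is a quotient of $\bw^{cr+1}V$.

To see that it is all of $\bw^{cr+1}V$, we check that the multiplication $(\bw^rV)^{\oo c}\oo V\to\bw^{cr+1}V$ factors through it. It kills the relations imposed by $\phi$. By \cite[Section~II.2]{ABW}, the relations defining the Schur functor are the images of the maps
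\[\bw^{r+l}V\oo\bw^{b-l}V\lra\bw^rV\oo\bw^bV,\qquad1\leq l\leq b,\]
given by comultiplication and multiplication on adjacent columns, of lengths $r$ and $b\in\{1,r\}$. Such a map followed by multiplication is $\binom{r+l}{l}$ times multiplication. This coefficient vanishes in $\kk$, since $r+1$ is a power of $p$ and $1\leq l\leq r$. The first assertion follows.

For the second we use linkage. All composition factors of $H^\bullet(Fl_{\GL(V)},\OO(\gamma))$ lie in the linkage class of $\gamma$, and projection to a linkage class is exact \cite[Chapters~II.6,~II.7]{Jan}. Among weights of a given degree, the class of $\gamma$ is determined by the multiset of residues of the $\gamma_i-i$ modulo $p$. Let $\gamma$ be $\theta$ padded with zeros. The bundle $V\oo\OO(\gamma)$ is filtered by the $\OO(\gamma+\varepsilon_i)$, and $\gamma+\varepsilon_i$ is linked to $\gamma+\varepsilon_l$ exactly when $\gamma_i-i\equiv\gamma_l-l$.

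For $i>r+1$, the weight $\gamma+\varepsilon_i$ has consecutive entries $0,1$, so it has no cohomology. For $i\leq r$, the numbers $\gamma_i-i$ are a permutation of the $\mu_i-i$, and these represent all residues except $c-1\equiv0$. For $i=r+1$ the residue is $0$. Hence $\PP^t_{(\theta,1)}(V)$ is the summand of $V\oo\PP^t_\theta(V)=V\oo\bw^{cr+1}V$ that corresponds to the residue $0$. This tensor product is filtered by $\mathbb{S}_{(2,1^{cr})}V$ and $\bw^{cr+2}V$, which correspond to the residues $0$ and $-(cr+2)\equiv-1$. The summand is therefore $\mathbb{S}_{(2,1^{cr})}V$.
\end{proof}

We can now justify Example~\ref{ex:05}. For $p=3$ and $c=1,2$ we get $\theta=(-1,4)$ and $\theta=(0,5)$. In symplectic type with $r=2$, the complex $\CC_{(0,5)}$ is the cone of the map $\CC^0_{(-1,4)}\to\CC^0_{(0,5)}$ given by multiplication with the bracket $[\omega]$. Its second cohomology is thus the cokernel of $\omega\wedge-:\bw^3V\to\bw^5V$. On each weight space this map is either the diagonal $\kk\to\kk^{n-3}$, or the vertex-edge incidence map of the complete graph on $n-1$ vertices. Both are injective for $n\geq4$.

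\subsection{The range of the Stable Character Theorem}

We choose $\la$ as in the table below, where the last column comes from Proposition~\ref{prop:exterior}.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\text{type}&\la&\PP^t_\la(V)\\ \hline
\text{linear}&\la^+=\theta,\ \la^-=(1)&\bw^{d-1}V_+\oo V_-\\
\text{orthogonal, $p$ odd}&(\theta,1),\text{ with }c\equiv1\ (\operatorname{mod}p)&\mathbb{S}_{(2,1^{d-2})}V\\
\text{symplectic, or orthogonal with }p=2&\theta&\bw^dV
\end{array}\]
We take $c$ large, so that every group with $\kappa(G)\geq d-2$ is $(\la,j)$-large for all $j$.

\begin{proposition}
If $G$ has standard space $V=A^{d-2}$, then $\dim H^t_G(\la)$ is strictly larger than the dimension of the virtual character $\chi^t_\la[V]$.
\end{proposition}

\begin{proof}
Put $\alpha(l)=\dim H^t(\CC_\la(A^l))$, and write $\dim H^t(\CC_\la(A^l\perp A^\flat))=\alpha(l)+\beta(l)$. The number $\beta(l)$ comes from the part of positive degree in $A^\flat$, which is a natural complex of degree $\leq d-1$ in the first summand. By Theorem~\ref{thm:character}, $\alpha$ agrees with a polynomial $\tilde\alpha$ for $l\geq d-1$, and $\beta$ agrees with a polynomial $\tilde\beta$ for $l\geq d-2$. Proposition~\ref{prop:degenerate} gives the identity $\tilde\alpha(l+1)=\tilde\alpha(l)+\tilde\beta(l)$. Evaluating it at $l=d-2$, we find that
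\[\alpha(d-2)-\tilde\alpha(d-2)=\dim H^t\bigl(\CC_\la(A^{d-2}\perp A^\flat)\bigr)-\dim H^t\bigl(\CC_\la(A^{d-1})\bigr).\]
We must show that this is positive. As in the proof of Proposition~\ref{prop:degenerate}, the first complex is the associated graded of the second, compatibly with $\Gamma^{d-1}$. Every weight of $\Gamma^{d-1}$ thus makes a non-negative contribution, and it suffices to find one whose contribution is positive.

Let $e_i$ be the basis vector $e$ of the $i$-th atom, and let $\omega_i$ be its form. We use the weight of $e_1\cdots e_{d-2}$. For degree reasons, only $K^{-1}$ and $K^0$ contribute to it. From $K^{-1}$ we get the complex $\mc{A}$ of elements that are multilinear in $e_1,\dots,e_{d-2}$. From $K^0$ we get $\mc{B}_1\oplus\dots\oplus\mc{B}_{d-1}$, where $\mc{B}_i$ is the part of $\CC^0_\la$ with the multidegree of the monomial $e_1\cdots e_{d-2}\,\omega_i$. In this weight, our two complexes are the cones of
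\[(\tau_1,\dots,\tau_{d-2},0)\qquad\text{and}\qquad(\tau_1,\dots,\tau_{d-2},\tau_{d-1}),\]
where $\tau_i:\mc{A}\to\mc{B}_i$ is the Koszul differential for $\omega_i$. The table shows that $H^t(\mc{B}_i)=0$ for $i\leq d-2$, and that $H^t(\mc{B}_{d-1})\neq0$. The $t$-th cohomology of the cone of a map $\tau$ has dimension $\dim\coker H^t(\tau)+\dim\ker H^{t+1}(\tau)$. Replacing $\tau_{d-1}$ by zero can only enlarge the kernel, so it is enough to prove that
\begin{equation}\label{eq:tau}
H^t(\tau_{d-1})\neq0.
\end{equation}

In the first two rows of the table, $\tau_{d-1}$ is induced by the identity of $E_+\oo E_-$ and by the natural map $D^2E\to\Sym^2E$ respectively. In both cases it is an isomorphism of complexes, and \eqref{eq:tau} follows.

For the last row, let $V'=\Pi^{d-1}$ and $\bar\omega=\sum_{i=1}^{d-1}e_i\wedge f_i$. This is the symplectic form, or the polarization of the quadratic form, so it vanishes on isotropic subspaces. If \eqref{eq:tau} failed, the map
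\[\bw^dV'=\PP^t_\theta(V')\lra H^t(\CC_\theta(V'))\]
would be injective in our weight. By Theorem~\ref{thm:comparison}, this map is the restriction of $H^1(\mathbb{G},\mathbb{W}_\mu\QQ)$ to the isotropic Grassmannian. Consider the non-zero element $\bar\omega\wedge e_1\wedge\dots\wedge e_{d-2}$, which has our weight. It is the image, under the connecting map of \eqref{eq:Weyl-ses}, of a section of $\QQ\oo(\det\QQ)^c$ divisible by the bracket $[\bar\omega\wedge e_1\wedge\dots\wedge e_{r-2}]$. That bracket vanishes on the isotropic Grassmannian, so the element restricts to zero. This contradiction proves \eqref{eq:tau}.
\end{proof}

\subsection{The period}

For $\Sp_{2n}$ and $0\leq2k\leq d\leq n$, the module $L(1^{d-2k})$ is a composition factor of $H^0_G(1^d)=\nabla(1^d)$ if and only if every non-zero base $p$ digit of $k$ equals the corresponding digit of $n+1-d+2k$. This is due to Premet and Suprunenko \cite{PS} for odd $p$, and to Adamovich for $p=2$ (see \cite{BS}). Let $q$ be the least power of $p$ exceeding $\lfloor d/2\rfloor$. If $q>1$, we can take $k=q/p$. The criterion then says that the digit of $n+1-d+2k$ in the place $q/p$ equals $1$, and this condition has least period $q$ in $n$.

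\end{document}
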